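\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\res}{\mathbf k}
\newcommand{\otau}{{\overline{\tau}}}
\newcommand{\B}{\mathcal B}
\newcommand{\Ob}{\mathcal O}
\newcommand{\Lt}{\operatorname{Lt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Canonical Hilbert-Burch matrices for modules]{Canonical Hilbert-Burch matrices for modules over regular local rings}
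\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homs and Winz parametrized by canonical Hilbert-Burch matrices the ideals of $\res[\![x,y]\!]$ whose leading term ideal is a given lex-segment ideal. Oszer proved their conjecture that this can be done for every zero-dimensional monomial ideal.

We extend the parametrization to submodules of a free module of any rank over any two-dimensional complete regular local ring, including those of mixed characteristic. It holds if and only if the term ordering satisfies $e_b\prec xy\,e_a$ for all basis vectors $e_a,e_b$. For ideals, it holds in every dimension as soon as the leading term ideal has a Hilbert-Burch matrix. We also determine all local term orderings of $\res[\![x,y]\!]^r$ for which every Gr\"obner cell of finite colength is an affine space.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a regular local ring with residue field $\res$. In dimension one, the Hermite normal form lists the submodules of $R^r$ without repetitions. For $R=\res[\![x,y]\!]$, the submodules of finite colength are the points of the punctual Quot schemes, or of the punctual Hilbert schemes when $r=1$. A local term ordering divides them into Gr\"obner cells $V(E)=\{M\subset R^r:\Lt(M)=E\}$, and one can look for a normal form on each cell.

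For ideals, such normal forms are given by Hilbert-Burch matrices. This approach goes back to Ellingsrud and Str\o mme \cite{ES88}. Conca and Valla \cite{CV08} and Constantinescu \cite{Con11} developed it for global orderings. In \cite[Theorem 5.7]{HW21}, Homs and Winz parametrize $V(E)$ for the local degree ordering and a class of ideals $E$ containing the lex-segment ones. The general case, conjectured in \cite{HW21,HW23}, was proved by Oszer \cite{Osz24} as part of a description of the Bia\l{}ynicki-Birula cells of the Hilbert scheme of points in the plane (see Theorem~\ref{known}).

Oszer's proof relies on a torus action and on the smoothness of the Hilbert scheme. The first is missing over a ring such as $\mathbb Z_p[\![x]\!]$, and the second fails for Quot schemes. Less is known in these two situations. In mixed characteristic there are Szekeres' canonical bases for ideals of $\mathbb Z[x]$ \cite{Sze52}, and formulas for the total number of ideals or submodules of given colength, see \cite{Lus55,Lyn23}. In higher rank, affine cell decompositions of punctual Quot schemes come from moduli of framed sheaves, see \cite{Abd13}, and Cherednik \cite{Che26} works with the affine Gr\"obner cells of a lexicographical ordering.

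In this paper we construct canonical matrices by a method that needs neither a torus action nor a smooth ambient space. Theorem~\ref{general} attaches a unique canonical presentation matrix to every $M\in V(E)$. It holds over any complete regular local ring, for any local ordering and for any $E$ of projective dimension at most one. It remains to decide when the coefficients of these matrices can be chosen freely.

Our main result, Theorem~\ref{main}, states that in dimension two they are free for every $E$, provided that $e_b\prec xy\,e_a$ for all basis vectors $e_a,e_b$. This includes all term-over-position orderings, and the matrices are described by explicit degree bounds. In rank one the coefficients are free in every dimension, by Theorem~\ref{ideals}. Together with the Hermite normal form, these two theorems cover the whole possible range: for every other choice of dimension, rank and ordering, Proposition~\ref{sharp} gives a canonical matrix that comes from no module in the cell.

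A cell might still be an affine space when the coefficients are not free. Theorem~\ref{classification} therefore characterizes the orderings of $\res[\![x,y]\!]^r$ for which all cells of finite colength are affine spaces. Every other ordering has a singular cell.

Finally, in Section~\ref{S:applications} we describe the modules with a given tangent cone or a given number of generators. In particular, we obtain a product formula for the number of Gorenstein quotients in each cell over a finite residue field.

\section{Parametrization of ideals in $\res[\![x,y]\!]$}\label{S:known}

We begin with the statement that will be generalized. It is not used in our proofs. Throughout the paper the leading term of a series is its \emph{smallest} term. The ordering $\otau$ of \cite{HW21} then reads
$$1\prec x\prec y\prec x^2\prec xy\prec y^2\prec\cdots.$$

A monomial ideal $E$ of finite colength in two variables is generated by
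\begin{equation}\label{eq:staircase}
g_i=x^{t-i}y^{m_i},\qquad 0\leq i\leq t,
\end{equation}
where $x^t$ is the least power of $x$ in $E$ and each $m_i$ is minimal. Put $d_i=m_i-m_{i-1}\geq0$.

\begin{definition}\label{def:H}
The \textbf{canonical Hilbert-Burch matrix} $H$ of $E$ is the $(t+1)\times t$ matrix with $y^{d_j}$ in position $(j,j)$, $-x$ in position $(j+1,j)$ and zeros elsewhere. The set $\mathcal N(E)_{<\underline d}$ consists of the matrices of the same size whose $(i,j)$-entry is a $\res$-linear combination of the powers $y^l$ with $y^lg_{i-1}\succ xg_j$ and $0\leq l<d_{\min(i,j)}$.
\end{definition}

\begin{theorem}[\cite{HW21,Osz24}]\label{known}
Let $\res$ be a field and order $\res[\![x,y]\!]$ by $\otau$. Taking the ideal of maximal minors, $N\mapsto I_t(H+N)$, is a bijection from $\mathcal N(E)_{<\underline d}$ to $V(E)$.
\end{theorem}

Homs and Winz prove this when $m_j-j-1\leq m_i-i$ for all $j<i$, and Oszer proves it in general.

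\section{From power series to regular local rings}\label{S:tools}

From now on $R$ is a non-zero commutative ring, complete and separated with respect to an ideal $\m=(x_1,\dots,x_n)$. We set $\res=R/\m$ and assume that the natural map from the polynomial ring $P=\res[x_1,\dots,x_n]$ to $\gr_\m R$ is an isomorphism. This holds for every complete regular local ring with a regular system of parameters. We do not require $\res$ to be a field, so the results also apply to $A[\![x_1,\dots,x_n]\!]$ for any ring $A$, that is, to families. Let $F=R^r$, with basis $e_1,\dots,e_r$.

In the first part of this section we compare terms in different components of $F$. In the second part we replace the coefficients of a power series by digits.

\subsection{Local term orderings}

A monomial is a product of the $x_i$, and a \textbf{term} is an element $me_a$ with $m$ a monomial.

\begin{definition}
A \textbf{local term ordering} consists of total orders $\prec$ on monomials and on terms such that, for all monomials $m,m'$ and terms $u,u'$,
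$$1\preceq m,\qquad m\prec m'\iff mu\prec m'u,\qquad u\prec u'\iff mu\prec mu'.$$
\end{definition}

We fix such an ordering and number the basis so that $e_1\prec\dots\prec e_r$. By Dickson's lemma the terms are well-ordered. Let $\Gamma$ be the free abelian group on $x_1,\dots,x_n,e_1,\dots,e_r$, written multiplicatively. Its elements $\mu e_a$, with $\mu$ a Laurent monomial in the $x_i$, are called \textbf{Laurent terms}. They are ordered by clearing denominators. The next lemma is close in spirit to the classification of orderings in \cite{RR97}.

\begin{lemma}
The ordering extends to a total group ordering of $\Gamma$.
\end{lemma}

\begin{proof}
Every partial group ordering of a torsion-free abelian group extends to a total one. So it is enough to show that no non-empty product of elements $\mu e_b/e_a$ with $e_a\prec\mu e_b$ equals $1$. Draw an arrow $a\to b$ for each factor. If the product is $1$, the arrows decompose into oriented cycles. By transitivity, the product along each cycle is a Laurent monomial $\succ1$. A product of such Laurent monomials is not $1$.
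\end{proof}

We fix one extension. For $\gamma\in\Gamma$, let $F_{\succeq\gamma}$ and $F_{\succ\gamma}$ be the submodules generated by the terms $\succeq\gamma$ and $\succ\gamma$. The ideals $R_{\succeq\gamma}$ and $R_{\succ\gamma}$ are defined in the same way. These filtrations are multiplicative.

\subsection{Digits and division}

Choose a representative $[c]\in R$ of each $c\in\res$, with $[0]=0$ and $[1]=1$. No compatibility with sums or products is required.

\begin{lemma}\label{digits}
Every $f\in F$ has a unique expansion $f=\sum_u[f(u)]u$, where $u$ runs over the terms and $f(u)\in\res$. Moreover:
\begin{enumerate}
\item If a set $U$ of terms is closed under multiplication by monomials, the submodule generated by $U$ consists of the $f$ with $f(u)=0$ for all $u\notin U$.
\item We have $f-f'\in F_{\succeq u}$ if and only if $f(u')=f'(u')$ for all $u'\prec u$. In that case $(f-f')(u)=f(u)-f'(u)$.
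\end{enumerate}
\end{lemma}

\begin{proof}
The expansion is determined degree by degree, since $\gr_\m R=P$ and $R$ is complete. An $R$-linear combination of terms of $U$ of degree at least $l$ is a sum $\sum[c_u]u$ over those of degree $l$, plus an $R$-linear combination of those of larger degree. Iterating gives one inclusion in (1). For the other, group the expansion according to a finite set of generators of $U$.

If $u$ is the first term with $f(u)\neq f'(u)$, then (1) gives
$$f-f'\in([f(u)]-[f'(u)])u+F_{\succ u}=[f(u)-f'(u)]u+F_{\succ u}.$$
Applying (1) again yields (2).
\end{proof}

We call $f(u)$ the \textbf{digit} of $f$ at $u$. The leading term of $f\neq0$ is $\Lt(f)=f(u)u\in P^r$, where $u$ is the first term with non-zero digit. For a submodule $M\subset F$ we put
$$\Lt(M)=\bigoplus_u\,(M\cap F_{\succeq u})/(M\cap F_{\succ u})\subset P^r.$$

\begin{definition}
Let $E\subset P^r$ be a monomial submodule, that is, one generated by terms. Its \textbf{Gr\"obner cell} $V(E)$ is the set of submodules $M\subset F$ with $\Lt(M)=E$.
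\end{definition}

All our constructions solve \textbf{triangular systems}. In such a system, unknowns and conditions are divided into levels indexed by a well-ordered set. The conditions of a level involve no later unknowns, and they determine the unknowns of that level uniquely once the earlier ones are fixed. By transfinite recursion, a triangular system has exactly one solution. No question of convergence arises, because every family of digits defines an element of $F$.

Let $E$ be generated by finitely many terms $g_v$. For each term $u\in E$, choose an index $v(u)$ such that $g_{v(u)}$ divides $u$. A \textbf{lifting} of the generators is a row $f=(f_v)$ of elements of $F$ with $\Lt(f_v)=g_v$. The following lemma takes the place of Grauert's division theorem \cite[Theorem 6.4.1]{GP08}.

\begin{lemma}\label{division}
Let $M\in V(E)$. The first term at which two distinct elements of $M$ have different digits lies in $E$. Every family of digits at the terms of $E$ is attained by exactly one element of $M$. Every lifting with entries in $M$ generates $M$.
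\end{lemma}

\begin{proof}
The first claim, and with it uniqueness, follows from Lemma~\ref{digits}(2). Let $f$ be a lifting in $M$; one exists because $\Lt(M)=E$. For $\lambda_u\in\res$ consider
$$\sum_{u\in E}[\lambda_u]\frac{u}{g_{v(u)}}f_{v(u)}\in\sum_vRf_v.$$
If two families $\lambda,\lambda'$ first differ at $u$, the difference of the sums has leading term $(\lambda_u-\lambda'_u)u$. Prescribing the digits of the sum at the terms of $E$ is therefore a triangular system. This proves existence, and uniqueness then gives $M=\sum_vRf_v$.
\end{proof}

\section{Towards a parametrization of submodules}\label{S:general}

We first describe the Hilbert-Burch matrix of a monomial submodule by a forest.

\begin{definition}
A \textbf{frame} of $E=\bigoplus_aE_ae_a$ is a finite forest with one tree $T_a$ for each $E_a\neq0$. The vertices $v$ of $T_a$ are labelled by terms $g_v$ generating $E_ae_a$, and for every term $u\in E$ the vertices with $g_v\mid u$ must span a subtree.

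Orient the edges. For an edge $j$ from $v$ to $v'$, let $w_j$ be the least common multiple of $g_v$ and $g_{v'}$. The \textbf{Hilbert-Burch matrix} $H$ of the frame has, in column $j$, the entry $w_j/g_v$ in row $v$, the entry $-w_j/g_{v'}$ in row $v'$, and zeros elsewhere.
\end{definition}

The complex
\begin{equation}\label{eq:res}
0\longrightarrow P^{\mathrm{edges}}\xrightarrow{\ H\ }P^{\mathrm{vertices}}\xrightarrow{(g_v)}E\longrightarrow0
\end{equation}
is exact, because in multidegree $u\in E$ it is the augmented chain complex of a tree.

\begin{remark}\label{rk:trees}
Over a field, $E$ has a frame if and only if its projective dimension is at most one, compare \cite{BH95}. Indeed, if the syzygy module of the minimal generators is free, a basis can be selected among its binomial generators. The corresponding edges contain no cycle, by linear independence, and exactness in multidegree $u$ is the required connectedness.
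\end{remark}

Fix a frame of $E$. A \textbf{shift} of $T_a$ is an element $\delta\succ1$ of $\Gamma$ such that $\delta e_a$ is a Laurent term. We will root the tree differently for different shifts. For each shift $\delta$ of $T_a$, choose a \textbf{root} $\rho=\rho(a,\delta)$ in $T_a$ such that
\begin{equation}\label{eq:root}
\text{if $\delta g_\rho$ is a term, then $\delta g_v$ is a term for all $v\in T_a$.}
\end{equation}
This is always possible: take a vertex for which $\delta g_v$ is not a term if there is one, and any vertex otherwise. Let $j^\delta$ be the endpoint of the edge $j$ that is farther from the root. Then $j\mapsto j^\delta$ is a bijection from the edges of $T_a$ to the vertices other than the root.

\begin{definition}
A \textbf{pair} $(f,N)$ consists of a lifting $f$ and a matrix $N$ of the size of $H$, written as
$$f_v=g_v+\sum_{\delta g_v\text{ a term}}[\alpha_{v,\delta}]\,\delta g_v,\qquad
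N_{v,j}=\sum_{\substack{\delta w_j\in E\\ v(\delta w_j)=v}}[\beta_{j,\delta}]\,\frac{\delta w_j}{g_v}.$$
Here $\delta$ runs over shifts and the digits $\alpha_{v,\delta},\beta_{j,\delta}$ lie in $\res$. Digits that do not appear in these sums are set to zero. The pair is \textbf{canonical} if
$$\beta_{j,\delta}=0\ \text{ whenever }\delta g_{j^\delta}\in E,\qquad
\alpha_{\rho,\delta}=0\ \text{ whenever }\delta g_\rho\in E,\ \rho=\rho(a,\delta).$$
We call $N$ canonical if it satisfies the first condition.
\end{definition}

\begin{definition}
The set $\B$ of \textbf{free positions} consists of
\begin{itemize}
\item the $(j,\delta)$ with $\delta w_j\in E$ and $\delta g_{j^\delta}\notin E$;
\item the $(\rho,\delta)$, with $\rho=\rho(a,\delta)$, such that $\delta g_\rho$ is a term outside $E$.
\end{itemize}
The set $\Ob$ of \textbf{obstructed positions} consists of the $(j,\delta)$ such that $\delta w_j$ is a term and $\delta g_{j^\delta}$ is not.
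\end{definition}

\begin{theorem}\label{general}
Let $E$ be a monomial submodule with a frame. For every $M\in V(E)$ there is exactly one canonical pair $(f,N)$ with all $f_v\in M$ and $f(H+N)=0$. It gives a resolution
\begin{equation}\label{eq:resM}
0\longrightarrow R^{\mathrm{edges}}\xrightarrow{H+N}R^{\mathrm{vertices}}\xrightarrow{\ f\ }M\longrightarrow0.
\end{equation}
The map $\kappa:V(E)\to\res^\B$ that records the digits of this pair at the free positions is injective. Its image is the zero set of the map $\omega:\res^\B\to\res^\Ob$ of Lemma~\ref{solve}.
\end{theorem}

We call $H+N$ the \textbf{canonical Hilbert-Burch matrix} of $M$. After two preliminary lemmas, we pass from modules to pairs in Lemma~\ref{normal} and from free digits to pairs in Lemma~\ref{solve}.

The shifts for which some $\delta g_v$ or $\delta w_j$ is a term lie in finitely many translates of the set of terms. Hence they are well-ordered, and they will be the levels of our triangular systems. For any pair, write $z_j\in F$ for the $j$-th entry of $f(H+N)$. Since $(g_v)H=0$, we have $z_j\in F_{\succ w_j}$.

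\begin{lemma}\label{linear}
Suppose that two pairs $(f,N)$ and $(f',N')$ have the same digits at all shifts $\prec\delta$, and write $\Delta$ for the difference of their values. For an edge $j$ from $v$ to $v'$ we have $\Delta z_j\in F_{\succeq\delta w_j}$. If $\delta w_j$ is a term, then
$$\Delta\big(z_j(\delta w_j)\big)=\Delta\alpha_{v,\delta}-\Delta\alpha_{v',\delta}+\Delta\beta_{j,\delta}.$$
\end{lemma}

\begin{proof}
We have $\Delta z=(\Delta f)H+(\Delta f)N+f'\,\Delta N$. For every vertex $s$, Lemma~\ref{digits} gives
$$\Delta f_s\in F_{\succeq\delta g_s},\qquad N_{s,j}\in R_{\succ w_j/g_s},\qquad\Delta N_{s,j}\in R_{\succeq\delta w_j/g_s}.$$
So the $j$-th entries of the three summands lie in $F_{\succeq\delta w_j}$. Modulo $F_{\succ\delta w_j}$ they are $(\Delta\alpha_{v,\delta}-\Delta\alpha_{v',\delta})\delta w_j$, zero, and $(\Delta\beta_{j,\delta})\delta w_j$. Now apply Lemma~\ref{digits}(2).
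\end{proof}

The next lemma is the usual criterion of lifting of syzygies, see \cite{Ber09} for power series.

\begin{lemma}\label{lifting}
If a pair satisfies $f(H+N)=0$, then $M=\sum_vRf_v$ belongs to $V(E)$ and \eqref{eq:resM} is exact.
\end{lemma}

\begin{proof}
Filter $R^{\mathrm{vertices}}$ and $R^{\mathrm{edges}}$ by giving their basis vectors the degrees $g_v$ and $w_j$. The maps $f$ and $H+N$ respect the filtrations, and the associated graded maps are those of \eqref{eq:res}. In particular $H+N$ is injective.

Let $h\in R^{\mathrm{vertices}}$. Choose the digits of $b\in R^{\mathrm{edges}}$ by recursion on their degree $u$, as follows. If possible, make the digits of degree $u$ of $h'=h-(H+N)b$ vanish; otherwise choose zero. The choice in degree $u$ does not affect earlier digits of $h'$, and it can change those of degree $u$ by any element of that degree in the image of $H$.

Thus either $h'=0$, or the initial form of $h'$ is not in the image of $H$. In the second case, by \eqref{eq:res}, this initial form maps to a non-zero element of $E$, which is the leading term of $fh'=fh$. This proves both $\Lt(M)=E$ and exactness.
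\end{proof}

\begin{lemma}\label{normal}
For $M\in V(E)$ there is exactly one canonical pair with all $f_v\in M$ and $f(H+N)=0$.
\end{lemma}

\begin{proof}
First fix any lifting $f$ in $M$. By Lemma~\ref{linear}, the conditions $z_j(\delta w_j)=0$ for $\delta w_j\in E$ form a triangular system in the $\beta_{j,\delta}$. Since $z_j\in M$, they are equivalent to $z_j=0$ by Lemma~\ref{division}. So there is a unique pair $(f,N(f))$ with $f(H+N(f))=0$.

By Lemma~\ref{division}, the liftings in $M$ are parametrized freely by the digits $\alpha_{v,\delta}$ with $\delta g_v\in E$. We take these as unknowns. Suppose that two choices $f,f'$ agree at all levels $\prec\delta$. By the same lemma, all digits of $f$ and $f'$ agree at these levels, and $\Delta\alpha_{v,\delta}=0$ if $\delta g_v\notin E$. The digits of $N(f)$ and $N(f')$ also agree at levels $\prec\delta$, since a first disagreement would contradict Lemma~\ref{linear}. Applying that lemma at $\delta$ gives
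$$\Delta\beta_{j,\delta}=\Delta\alpha_{v',\delta}-\Delta\alpha_{v,\delta}$$
for every edge $j$ from $v$ to $v'$.

At level $\delta$, being canonical imposes one condition for each vertex $s$ with $\delta g_s\in E$. If $s$ is the root, the condition is $\alpha_{s,\delta}=0$. If $s=j^\delta$, it is $\beta_{j,\delta}=0$. By the last formula, this determines $\alpha_{s,\delta}$ from the digit at the other endpoint of $j$. That digit is either an unknown closer to the root or is fixed by the earlier levels. Moving away from the root, we find exactly one solution at level $\delta$. Hence the system is triangular.
\end{proof}

\begin{lemma}\label{solve}
For each $\xi\in\res^\B$ there is exactly one canonical pair with free digits $\xi$ such that $z_j(\delta w_j)=0$ whenever $\delta g_{j^\delta}$ is a term. For this pair put
$$\omega(\xi)=\big(z_j(\delta w_j)\big)_{(j,\delta)\in\Ob}.$$
Then $f(H+N)=0$ if and only if $\omega(\xi)=0$.
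\end{lemma}

\begin{proof}
In a canonical pair, $\xi$ determines $N$ and all digits at roots. The remaining unknowns are the $\alpha_{j^\delta,\delta}$ for which $\delta g_{j^\delta}$ is a term, and there is one condition for each of them. By Lemma~\ref{linear}, the conditions of level $\delta$ can again be solved uniquely by moving away from the root. So the system is triangular. The only digits of the $z_j$ that can be non-zero afterwards are the components of $\omega(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Lemma~\ref{normal} gives the pair, and Lemmas~\ref{division} and~\ref{lifting} give the resolution. By Lemma~\ref{solve}, $\kappa(M)$ determines the pair, hence $M$, and $\omega(\kappa(M))=0$. Conversely, if $\omega(\xi)=0$, then by Lemma~\ref{lifting} the pair of Lemma~\ref{solve} is the canonical pair of a module in $V(E)$.
\end{proof}

\section{Parametrization for ideals and for balanced orderings}\label{S:main}

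We now find the situations in which $\omega$ vanishes. For ideals, maximal minors solve all the equations, even if $\Ob$ is not empty.

\begin{theorem}\label{ideals}
Let $r=1$, with $n$ and the ordering arbitrary. Let $E\neq0$ be a monomial ideal with a frame with $t$ edges. Then $\kappa:V(E)\to\res^\B$ is a bijection. If the generators of $E$ have no common factor, then
$$\begin{array}{rcl}
\{\text{canonical matrices }N\}&\longrightarrow&V(E)\\
N&\longmapsto&I_t(H+N)
\end{array}$$
is a bijection.
\end{theorem}

\begin{proof}
Identify $e_1$ with $1$ and let $g$ be the greatest common divisor of the $g_v$. Each maximal minor of $H$ is a monomial up to sign, because the edges of a tree can be matched with all vertices but a given one in exactly one way. By the Hilbert-Burch theorem, applied to \eqref{eq:res} over $\mathbb Q$, the signed minors are the $g_v/g$, for a suitable common sign.

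Take $\xi\in\res^\B$, with matrix $N$, and let $D=(D_v)$ be the row of signed maximal minors of $H+N$. Then $D(H+N)=0$. Since $H_{v,j}\in R_{\succeq w_j/g_v}$ and $N_{v,j}\in R_{\succ w_j/g_v}$, expanding the determinant gives $\Lt(D_v)=g_v/g$. Hence $f=hD$ is a lifting with $f(H+N)=0$ for every
$$h=g+\sum_{\delta g\text{ a monomial}}[\lambda_\delta]\,\delta g.$$
By \eqref{eq:root}, $\delta g$ is a monomial if and only if $\delta g_\rho$ is, where $\rho$ is the root for $\delta$. If two families $\lambda$ agree before $\delta$, the liftings agree before level $\delta$ and $\Delta\alpha_{\rho,\delta}=\Delta\lambda_\delta$. Prescribing all digits at roots is therefore a triangular system in $\lambda$. Its solution gives a canonical pair with free digits $\xi$ and $f(H+N)=0$, so $\omega(\xi)=0$.

If $g=1$, then $h$ is a unit. Moreover no position $(\rho,\delta)$ is free, because $\delta g_\rho\in E$ for every monomial $\delta$. This proves the last claim.
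\end{proof}

For modules we take $n=2$ and write $x,y$ for $x_1,x_2$. Every monomial submodule then has a \textbf{path frame}. Each $T_a$ is a path with labels $g_0,\dots,g_t$, along which the exponent of $x$ decreases and that of $y$ does not decrease. Edge $j$ goes from $g_{j-1}$ to $g_j$. One can use the minimal generators or, in finite colength, the generators \eqref{eq:staircase}.

As root we take $g_t$ if $\delta g_t$ has negative $x$-exponent, and $g_0$ otherwise. In the second case no $\delta g_i$ has negative $x$-exponent and $\delta g_0$ has the least $y$-exponent. So \eqref{eq:root} holds in both cases.

\begin{lemma}\label{obstructed}
Let $(j,\delta)$ be an obstructed position on the path $T_a$, and write $\delta=\mu e_b/e_a$. Then both exponents of $\mu$ are negative. If $E$ has finite colength, then $\Ob$ and $\B$ are finite.
\end{lemma}

\begin{proof}
If the root were $g_0$, the outer endpoint would be $g_j$. Then $\delta g_j$ would have non-negative $x$-exponent and the same $y$-exponent as the term $\delta w_j$, so it would be a term. Hence the root is $g_t$, and $\mu$ has negative $x$-exponent. Now $\delta g_{j-1}$ is not a term, but has the same $x$-exponent as $\delta w_j$. So $\mu$ has negative $y$-exponent too.

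Only finitely many such $\mu$ make $\delta w_j$ a term, so $\Ob$ is finite. A free position outside $\Ob$ is determined by a vertex $v$, the root or $j^\delta$, and by the term $\delta g_v\notin E$. In finite colength there are finitely many of these.
\end{proof}

\begin{definition}
For $n=2$, a local term ordering is \textbf{balanced} if $e_b\prec xy\,e_a$ for all $a,b$, that is, if $e_r\prec xy\,e_1$.
\end{definition}

Every ordering in rank one is balanced. So is every term-over-position ordering, which compares the monomials first and uses the index to break ties. We keep the name $\otau$ for the term-over-position extension of $\otau$.

Let $E$ have finite colength. Attach to each $E_a$ the data of Section~\ref{S:known}: the integers $t_a,m^a_i,d^a_i$, the terms $g^a_i=x^{t_a-i}y^{m^a_i}e_a$, and the matrix $H_a$. We allow $t_a=0$. Let $H$ be block diagonal with blocks $H_a$.

\begin{definition}\label{def:M}
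The set $\mathcal M(E)$ consists of the following data $(N,C)$.
\begin{itemize}
\item $N$ is a block matrix whose block $N^{ba}$ has size $(t_b+1)\times t_a$. Its $(i,j)$-entry is a sum $\sum_l[\beta_l]y^l$, with $\beta_l\in\res$, over the $l\geq0$ such that
$$y^lg^b_{i-1}\succ xg^a_j\qquad\text{and}\qquad
l<\begin{cases}d^b_i,&t_b-i\geq t_a-j;\\ d^a_j,&t_b-i<t_a-j.\end{cases}$$
\item $C=(c_1,\dots,c_r)$, where $c_a$ is a sum $\sum_u[\alpha_u]u$, with $\alpha_u\in\res$, over the terms $u\notin E$ that are divisible by $x^{t_a}$ and satisfy $u\succ g^a_0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $n=2$ and let the ordering be balanced. For every monomial submodule $E\subset P^r$ with a path frame, $\kappa:V(E)\to\res^\B$ is a bijection.

If $E$ has finite colength, this takes the following form. For each $(N,C)\in\mathcal M(E)$ there is exactly one lifting $f=(f^a_i)$ such that $f(H+N)=0$ and, for every $a$, the part of the expansion of $f^a_0$ on terms divisible by $x^{t_a}$ is $g^a_0+c_a$. The map
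$$\begin{array}{rrcl}
\varphi:&\mathcal M(E)&\longrightarrow&V(E)\\
&(N,C)&\longmapsto&\sum_{a,i}Rf^a_i\ \simeq\ \operatorname{coker}(H+N)
\end{array}$$
is a bijection.
\end{theorem}

\begin{proof}
If both exponents of $\mu$ are negative, then $\mu e_b\preceq e_b/(xy)\prec e_a$, so $\mu e_b/e_a$ is not a shift. By Lemma~\ref{obstructed} we get $\Ob=\emptyset$, and $\kappa$ is bijective by Theorem~\ref{general}.

In finite colength, it remains to identify the free positions with the digits in Definition~\ref{def:M}. Let $v(u)$ be the first generator on its path that divides $u$. Consider edge $j$ of $T_a$, so that $w_j=xg^a_j=y^{d^a_j}g^a_{j-1}$. A term $u=\delta w_j$ of $E$ is written as $u=x^sy^lg^b_{i-1}$, with $s=0$ unless $i=1$. Then $\delta=\mu e_b/e_a$ with
$$\mu=x^{s+(t_b-i)-(t_a-j)}\,y^{l+m^b_{i-1}-m^a_j}.$$

\emph{Case I: the $x$-exponent of $\mu$ is non-negative.} The root is $g^a_0$, and the position is free if and only if $u/x\notin E$. This means $s=0$ and $l<d^b_i$.

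\emph{Case II: it is negative.} The root is $g^a_{t_a}$, and the position is free if and only if $u/y^{d^a_j}\notin E$. This means $l<d^a_j$. If also $i=1$, both exponents of $\mu$ are negative, which is impossible. So again $s=0$.

With $s=0$, the condition $\delta\succ1$ reads $y^lg^b_{i-1}\succ xg^a_j$. This gives the description of $N$. Finally, $\delta g_\rho$ can be a term only in Case I, and the terms obtained in this way are exactly the terms $\succ g^a_0$ divisible by $x^{t_a}$. This gives the description of $C$ and the condition on $f^a_0$. Existence and uniqueness of $f$ follow from Lemma~\ref{solve}.
\end{proof}

For $r=1$ we have $C=0$, and $\varphi(N)=I_t(H+N)$ by Theorem~\ref{ideals}. Theorem~\ref{known} is thus the case $r=1$, $R=\res[\![x,y]\!]$, with the ordering $\otau$.

\begin{corollary}\label{dimension}
In Theorem~\ref{main}, let $E$ have finite colength, and let $\sigma(u)$ be the number of terms outside $E$ that are $\succ u$. The number of parameters is
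$$\mathbf N(E)=\sum_v\sigma(g_v)-\sum_j\sigma(w_j).$$
\end{corollary}

\begin{proof}
Fix a path and a shift $\delta$, and consider the vertices $v$ for which $\delta g_v$ is a term outside $E$. Such a vertex gives a free position, unless $v=j^\delta$ with $\delta w_j$ a term outside $E$. Since $\Ob=\emptyset$, every free position and every such edge arises in this way. So the number of free positions is
\begin{equation}\label{eq:count}
\#\{v:\delta g_v\text{ is a term outside }E\}-\#\{j:\delta w_j\text{ is a term outside }E\}.
\end{equation}
Now sum over all paths and shifts.
\end{proof}

\begin{remark}\label{rk:completion}
In finite colength, completeness is not needed. For any regular local ring $R$, completion identifies the submodules of finite colength of $R^r$ and of $\widehat R^r$. If the representatives $[c]$ are chosen in $R$, the matrices of Definition~\ref{def:M} have entries in $R$.
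\end{remark}

\begin{example}\label{ex:rank2}
\emph{A cell of rank two in mixed characteristic.} Let $R=\mathbb Z_p[\![x]\!]$, $y=p$ and $E=(x,y)e_1\oplus(x,y^2)e_2$, with the ordering $\otau$. Here $C=0$ and
$$H+N=\begin{pmatrix}p&0\\-x&0\\ \lambda_1p&p^2\\ \lambda_2&-x+\lambda_3p\end{pmatrix},\qquad\lambda_i\in\{0,\dots,p-1\}.$$
The corresponding lifting is
$$f=\big(xe_1+(\lambda_1\lambda_3-\lambda_2)pe_2,\ \ pe_1+\lambda_1pe_2,\ \ (x-\lambda_3p)e_2,\ \ p^2e_2\big).$$
So $V(E)$ has $p^3$ elements. They need three generators if $\lambda_2\neq0$ and four otherwise.
\end{example}

For $n=1$ we can take frames without edges, and Theorem~\ref{general} is a Hermite normal form. In all cases not yet covered, the parametrization fails.

\begin{proposition}\label{sharp}
Let $r\geq2$. Assume that $n\geq3$, or that $n=2$ and the ordering is not balanced. Then there is a monomial submodule $E$ with a frame such that $\kappa$ is not surjective.
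\end{proposition}

\begin{proof}
Number the variables so that $x_1\prec\dots\prec x_n$, and let $E=(x_1,x_2)e_1\oplus Pe_2\oplus\dots\oplus Pe_r$. The frame on the minimal generators has one edge, with $w=x_1x_2e_1$. Put $m=1$ if $n=2$ and $m=x_3^2$ otherwise. Then $\delta=me_r/w\succ1$. The corresponding position is free, since $me_r/x_1$ and $me_r/x_2$ are not terms. Let $N$ have digit $1$ there and $0$ elsewhere. The equation $f(H+N)=0$ would give $mf_v\in(x_1,x_2)F$, where $g_v=e_r$. This contradicts Lemma~\ref{digits}(1), because $\Lt(mf_v)=me_r$.
\end{proof}

\section{Orderings whose cells are affine spaces}\label{S:orderings}

In this section $\res$ is a field, $R=\res[\![x,y]\!]$ and $[c]=c$. All monomial submodules have finite colength and carry a path frame. Digits are now ordinary coefficients, and for an edge $j$ from $v$ to $v'$ we have
$$z_j(\delta w_j)=\alpha_{v,\delta}-\alpha_{v',\delta}+\beta_{j,\delta}+\sum_{\delta'\delta''=\delta}\beta_{j,\delta'}\,\alpha_{v(\delta'w_j),\delta''}.$$
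By induction on $\delta$ in Lemma~\ref{solve}, the digits $\alpha_{v,\delta}$ and the components $\omega_{j,\delta}$ are polynomials in the free digits. The same induction gives, for $v$ and $j$ in $T_a$:
\begin{itemize}
\item[$(*)$] Each monomial of $\alpha_{v,\delta}$ or $\omega_{j,\delta}$ is a product of free digits with shifts $\delta_1,\dots,\delta_s$, where $\delta_1\cdots\delta_s=\delta$ and every $\delta_1\cdots\delta_ie_a$ is a Laurent term.
\end{itemize}

We give $V(E)$ the structure of the closed subscheme $\{\omega=0\}$ of $\mathbb A^\B$. By Theorem~\ref{general}, its points with values in a $\res$-algebra $A$ are the submodules of $A[\![x,y]\!]^r$ with leading term module $E\otimes A$. So the scheme structure does not depend on any choice. By Lemma~\ref{division}, the quotient by such a submodule is $A$-free on the terms outside $E$.

\begin{theorem}\label{classification}
For a local term ordering of $\res[\![x,y]\!]^r$, the following are equivalent:
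\begin{enumerate}
\item[(i)] $V(E)$ is an affine space for every $E$ of finite colength.
\item[(ii)] $V(E)$ is smooth for every $E$ of finite colength.
\item[(iii)] Every Laurent term $u$ with $xy\,e_1\prec u\prec e_r$ has the form $m\,xy\,e_1$ or $e_r/m$ for a monomial $m$.
\end{enumerate}
\end{theorem}

Clearly (i) implies (ii). The other implications are the next two lemmas. Let $\mathcal I$ be the set of Laurent terms $u$ with $xy\,e_1\prec u\prec e_r$. If it is not empty, then $r\geq2$.

\begin{lemma}
Condition (iii) implies (i).
\end{lemma}

\begin{proof}
By Lemma~\ref{obstructed}, an obstructed position on $T_a$ has shift $\delta=e_b/(m\,xy\,e_a)$ for a monomial $m$. By $(*)$, a monomial of degree $s$ in $\omega_{j,\delta}$ gives a chain of Laurent terms
$$xy\,e_1\preceq m\,xy\,e_a=u_0\prec u_1\prec\dots\prec u_s=e_b\preceq e_r,\qquad\delta_i=u_i/u_{i-1}.$$
If $\mathcal I=\emptyset$, then $s=1$. So all equations are linear and we are done.

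Assume $\mathcal I\neq\emptyset$ and, by symmetry, $x\prec y$. If $m\,xy\,e_1$ or $e_r/m$ lies in $\mathcal I$, then $m\,xy\,e_1\prec e_r$. If $y$ divided $m$, we would get $y^2e_1\in\mathcal I$, contrary to (iii). Hence every $u_i$ has the form $x^lye_1$ or $x^le_r$ with $l\in\mathbb Z$. So the equations only involve coordinates whose shift lies in the subgroup $\Gamma_0$ generated by $x$ and $e_r/(ye_1)$. Therefore $V(E)$ is the product of an affine space and the subscheme $V_0$ where all other coordinates vanish.

The torus $\Spec\res[\Gamma]$ acts on $V(E)$ by rescaling the variables and the basis. By uniqueness of canonical pairs, it scales each coordinate by its shift. Thus $V_0$ is the fixed scheme of $\Spec\res[\Gamma/\Gamma_0]$, and its $A$-points are the $\Gamma/\Gamma_0$-homogeneous modules $M$. The homogeneous pieces of $A[\![x,y]\!]^r$ are
$$L_j=A[\![x]\!]\,y^je_1\oplus A[\![x]\!]\,y^{j-1}e_r\quad(j\geq1),$$
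together with $L_0=A[\![x]\!]e_1$ and the $A[\![x]\!]y^je_c$ for $1<c<r$. In the pieces of rank one, $M$ is determined by $E$. So $M$ amounts to $A[\![x]\!]$-submodules $M_j\subset L_j$, with the leading terms prescribed by $E$, such that $yM_j\subset M_{j+1}$.

For $j\geq1$, let $p_j\prec q_j$ be the two terms generating the part of $E$ in $L_j$ over $\res[x]$. Every term of $L_j$ that is $\succeq q_j$ lies in $E$. By Lemma~\ref{division}, $M_j$ contains all elements supported on these terms. Hence
$$M_j=\langle p_j+h_j,\ q_j\rangle,$$
where $h_j$ is a combination of the terms of $L_j$ outside $E$ that are $\succ p_j$. These terms lie in the component of $q_j$. The element $h_j$ is determined by $M_j$, and any $h_j$ gives the right leading terms. Put also $p_0=x^{t_1}e_1$ and $h_0=0$.

If $q_{j+1}$ lies in the component of $p_j$, then $q_{j+1}$ divides $yp_j$. So $yM_j$ is supported on terms $\succeq q_{j+1}$, and the inclusion $yM_j\subset M_{j+1}$ is automatic. Otherwise $yp_j=x^lp_{j+1}$ for some $l\geq0$, and $q_{j+1}$ divides $yq_j$ if $j\geq1$. The inclusion then says that $q_{j+1}$ divides $yh_j-x^lh_{j+1}$. These conditions are linear in the finitely many coefficients of the $h_j$, so $V_0$ is an affine space.
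\end{proof}

For the converse we use Serre duality on the plane in the following form. For $\mathbb Z^2$-graded $P$-modules $Q,Q'$ of finite length and a Laurent monomial $\mu$, the Yoneda product followed by the trace is a perfect pairing
\begin{equation}\label{eq:serre}
\Ext^1_P(Q',Q)_{(xy\mu)^{-1}}\times\Ext^1_P(Q,Q')_\mu\longrightarrow\Ext^2_P(Q,Q)_{(xy)^{-1}}\longrightarrow\res.
\end{equation}

\begin{lemma}
If (iii) fails, then some $V(E)$ is singular at its monomial point.
\end{lemma}

\begin{proof}
Let $u=xy\mu\,e_c\in\mathcal I$ violate (iii). Then $\delta=\mu e_c/e_1$ and $\delta'=e_r/u$ are both $\succ1$. If $c=1$, then $\mu$ is $\succ1$ and is not a monomial. If $c=r$, the same holds for $(xy\mu)^{-1}$. In both cases exactly one exponent of $\mu$ is negative.

We choose monomial ideals $I,I'$ of finite colength with $\Ext^1_P(P/I,P/I')_\mu\neq0$. Note that this $\Ext$ module equals $\Hom_P(I,P/I')$ when $I\subset I'$.
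\begin{itemize}
\item If $\mu=x^{-i}y^j$ with $i\geq1$ and $j\geq0$, take $I=I'=(x^i,y^{j+1})$ and the map $x^i\mapsto y^j$, $y^{j+1}\mapsto0$. The case $\mu=x^jy^{-i}$ is symmetric.
\item If $\mu=x^{-i}y^{-j}$ with $i,j\geq1$, take $I=(x,y)^{i+j}$, $I'=(x,y)$ and the map sending $x^iy^j$ to $1$ and the other generators to $0$.
\item If $\mu$ is a monomial, apply the previous case to $(xy\mu)^{-1}$, exchange the two ideals and use \eqref{eq:serre}.
\end{itemize}
Let $E_1=E_r=I$, $E_c=I'$, and $E_a=P$ for all other $a$. This is consistent, since $I=I'$ when $c\in\{1,r\}$. Write $Q=P^r/E=\bigoplus_aQ_a$. By \eqref{eq:serre} there are classes $\theta\in\Ext^1(Q_1,Q_c)$ and $\eta\in\Ext^1(Q_c,Q_r)$, of degrees $\delta$ and $\delta'$, with $\eta\theta\neq0$. As elements of the algebra $\Ext^*(Q,Q)$ they satisfy $\theta\eta=0$, because $r\neq1$.

Lift $\theta,\eta$ to homomorphisms $\phi,\psi:E\to Q$ of the same degrees, and identify $Q$ with the span of the terms outside $E$. Over $A_0=\res[s,s']/(s,s')^2$, they define the submodule of all elements
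$$h+s(\phi(h)+h')+s'(\psi(h)+h''),\qquad h,h',h''\in RE.$$
Since $\delta,\delta'\succ1$, every term outside $E$ in such an element is preceded by a term of $h$, and $\phi(h),\psi(h)$ only involve terms after the leading term of $h$. So this is an $A_0$-point of $V(E)$.

If $V(E)$ were smooth at its monomial point, this point would lift to $\res[s,s']/(s^2,s'^2)$. The quotient module would be free over this ring. Its $(s,s')$-adic filtration would have factors $Q$, $Q^2$, $Q$, with consecutive extension classes $(\theta,\eta)^{\mathsf T}$ and $(\eta,\theta)$. Consecutive classes of a filtration have zero Yoneda product. This gives $\eta\theta+\theta\eta=0$, a contradiction.
\end{proof}

\begin{example}
\emph{Shifted degree orderings.} Give $e_a$ an integer degree $s_a$. Compare terms by total degree first, and break ties compatibly with $\otau$. If $s_r-s_1\leq1$, the ordering is balanced. If $s_r-s_1\geq3$, then $y^2e_1$ violates (iii), so there is a singular cell.
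\end{example}

\begin{example}
\emph{Position over term.} Suppose that $me_a\prec e_{a+1}$ for all monomials $m$, and let $E=(x,y)P^r$. For $M\in V(E)$, the quotient $F/M$ has basis $e_1,\dots,e_r$, and $x,y$ act on it by strictly triangular matrices. Every commuting pair of such matrices occurs exactly once. For $r=3$ this cell is the product of $\mathbb A^2$ and a three-dimensional quadric cone.
\end{example}

\section{Applications to tangent cones and Gorenstein rings}\label{S:applications}

Let $R$ be any two-dimensional regular local ring (see Remark~\ref{rk:completion}). All submodules in this section have finite colength. Write $M^*\subset P^r$ for the module generated by the $\m$-adic initial forms of the elements of $M$, so that $\gr_\m(F/M)=P^r/M^*$. For ideals of power series, the fibres of $M\mapsto M^*$ were described by Iarrobino \cite{Iar77}.

\begin{proposition}
Let $G\subset P^r$ be a graded submodule whose quotient has Hilbert function $(h_l)$, with $h_{-1}=0$. The submodules $M\subset R^r$ with $M^*=G$ are parametrized by $\res^D$, where
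$$D=\sum_{l\geq1}h_l\,(r+h_{l-2}-h_{l-1}).$$
In particular, $P^r/G$ is the tangent cone of a quotient of $R^r$.
\end{proposition}

\begin{proof}
Use the ordering $\otau$. Then $\Lt(M)=\Lt(M^*)$, so we work in $V(E)$ with $E=\Lt(G)$. Set $\deg e_a=0$; all shifts then have degree at least $0$. In the canonical pair of $M$, keep only the digits whose shift has degree $0$. We get a canonical pair $(f^*,N^*)$ over $\res[\![x,y]\!]$ with $f^*_v\in M^*$. Taking forms of degree $\deg w_j$ in $z_j=0$ gives $f^*(H+N^*)=0$. So this is the canonical pair of $M^*$.

Thus $M\mapsto M^*$ sets the coordinates of positive degree to zero and keeps the others. The same argument over $\res[\![x,y]\!]$ shows that the coordinates of $G$ of positive degree vanish. By Theorem~\ref{main}, the fibre over $G$ is parametrized by the free positions of positive degree. By \eqref{eq:count}, their number is
$$\sum_lh_l\big(\#\{v:\deg g_v<l\}-\#\{j:\deg w_j<l\}\big).$$
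From \eqref{eq:res} we have $\sum_vz^{\deg g_v}-\sum_jz^{\deg w_j}=r-(1-z)^2\sum_lh_lz^l$. For $l\geq1$, the coefficients of degree less than $l$ add up to $r+h_{l-2}-h_{l-1}$.
\end{proof}

Next we read the number of generators from the constant terms of the matrix, as is done for lex-segment ideals in \cite{Ber09,HW23}. Fix a balanced ordering and use the path frame on the \emph{minimal} generators of $E$. Let $t$ be the number of edges, so that there are $t+r$ vertices. Put $b_j=\#\{v:g_v\succ w_j\}$, and renumber the edges so that $b_1\leq\dots\leq b_t$.

\begin{proposition}\label{generators}
A module $M\in V(E)$ is minimally generated by $t+r-\rk\overline N$ elements, where $\overline N$ is $N$ modulo $\m$. The entries $\overline N_{v,j}$ with $g_v\succ w_j$ are distinct coordinates of $\kappa(M)$, and all other entries are zero.
\end{proposition}

\begin{proof}
The entries of $H$ lie in $\m$, so the first claim follows from \eqref{eq:resM}. A constant term in $N_{v,j}$ requires $\delta=g_v/w_j\succ1$. In that case it equals $\beta_{j,\delta}$, since $v(g_v)=v$ by minimality. The position $(j,\delta)$ is free, because $\delta g_{j^\delta}$ is the quotient of the minimal generator $g_v$ by a monomial other than $1$.
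\end{proof}

\begin{corollary}
Let $\res=\mathbb F_q$. The number of submodules of $R^r$ with given Hilbert function and given minimal number of generators is a polynomial in $q$ that does not depend on $R$.
\end{corollary}

\begin{proof}
For $\otau$, the Hilbert function is constant on cells, so it is enough to count in one cell. This cell has $q^{\mathbf N(E)}$ elements. The columns of $\overline N$ vary freely in nested subspaces of dimensions $b_j$. Hence the number $\pi_{j,s}$ of choices of the first $j$ columns with rank $s$ satisfies
$$\pi_{j,s}=q^s\pi_{j-1,s}+(q^{b_j}-q^{s-1})\pi_{j-1,s-1}.$$
The number of modules in $V(E)$ with $t+r-s$ generators is $q^{\mathbf N(E)-\sum_jb_j}\pi_{t,s}$.
\end{proof}

Up to normalization, the $\pi_{t,s}$ are $q$-rook numbers, see Haglund \cite{Hag98}. For Gorenstein rings they factor.

\begin{corollary}
Let $r=1$ and $E\neq P$, with any local term ordering. There is an ideal $J\in V(E)$ with $R/J$ Gorenstein if and only if $b_j\geq j-1$ for $2\leq j\leq t$. If $\res=\mathbb F_q$, the number of such ideals is
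$$q^{\mathbf N(E)}\prod_{j=2}^t\big(1-q^{\,j-2-b_j}\big).$$
\end{corollary}

\begin{proof}
In codimension two, $R/J$ is Gorenstein exactly when $J$ has two generators, that is, when $\rk\overline N=t-1$. Every $g_v$ divides some $w_j$, so the largest $w_j$ comes after all $g_v$ and $b_1=0$. Thus columns $2,\dots,t$ must be independent. Column $j$ has to avoid a subspace of dimension $j-2$ in a space of dimension $b_j$. Both claims follow.
\end{proof}

\begin{example}
\emph{Gorenstein quotients of $\mathbb Z_p[\![x]\!]$.} Take the ideal $E=(x^3,x^2y,xy^3,y^5)$ studied in \cite{HW21}, with the ordering $\otau$. The $w_j$ are $xy^5$, $x^2y^3$ and $x^3y$, so $(b_1,b_2,b_3)=(0,1,2)$. Corollary~\ref{dimension} gives $\mathbf N(E)=(3+3+1)-1=6$. For $R=\mathbb Z_p[\![x]\!]$ and $y=p$, the cell therefore consists of $p^6$ ideals, and exactly $p^4(p-1)^2$ of them define Gorenstein rings.
\end{example}

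\begin{thebibliography}{99}

\bibitem{Abd13} G. Abdellaoui, \emph{Topology of moduli spaces of framed sheaves}, arXiv:1305.2878.

\bibitem{Ber09} V. Bertella, \emph{Hilbert function of local Artinian level rings in codimension two}, J. Algebra 321 (2009).

\bibitem{BH95} W. Bruns and J. Herzog, \emph{On multigraded resolutions}, Math. Proc. Cambridge Philos. Soc. 118 (1995).

\bibitem{Che26} I. Cherednik, \emph{Instanton slices and their superpolynomials}, arXiv:2607.25666.

\bibitem{CV08} A. Conca and G. Valla, \emph{Canonical Hilbert-Burch matrices for ideals of $k[x,y]$}, Michigan Math. J. 57 (2008).

\bibitem{Con11} A. Constantinescu, \emph{Parametrizations of ideals in $K[x,y]$ and $K[x,y,z]$}, J. Algebra 346 (2011).

\bibitem{ES88} G. Ellingsrud and S. A. Str\o mme, \emph{On a cell decomposition of the Hilbert scheme of points in the plane}, Invent. Math. 91 (1988).

\bibitem{GP08} G.-M. Greuel and G. Pfister, \emph{A Singular introduction to commutative algebra}, 2nd ed., Springer, 2008.

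\bibitem{Hag98} J. Haglund, \emph{$q$-rook polynomials and matrices over finite fields}, Adv. in Appl. Math. 20 (1998).

\bibitem{HW21} R. Homs and A.-L. Winz, \emph{Canonical Hilbert-Burch matrices for power series}, J. Algebra 583 (2021), arXiv:2004.04776.

\bibitem{HW23} R. Homs and A.-L. Winz, \emph{Deformations of local Artin rings via Hilbert-Burch matrices}, arXiv:2309.06871.

\bibitem{Iar77} A. Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. 10 (1977), no. 188.

\bibitem{Lus55} G. Lustig, \emph{\"Uber die Zetafunktion einer arithmetischen Mannigfaltigkeit}, Math. Nachr. 14 (1955/56).

\bibitem{Lyn23} S. B. Lynch, \emph{Bushnell-Reiner zeta functions over two-dimensional semilocal rings}, arXiv:2310.15545.

\bibitem{Osz24} P. Oszer, \emph{Hilbert-Burch matrices and explicit torus-stable families of finite subschemes of $\mathbb A^2$}, arXiv:2407.07993.

\bibitem{RR97} C. J. Rust and G. J. Reid, \emph{Rankings of partial derivatives}, Proceedings of ISSAC '97, ACM, 1997.

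\bibitem{Sze52} G. Szekeres, \emph{A canonical basis for the ideals of a polynomial domain}, Amer. Math. Monthly 59 (1952).

\end{thebibliography}

\end{document}
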